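\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\begin{document}
\title{Divisible cycles in regular and Eulerian digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the least degree forcing a regular digraph to contain a
directed cycle of length divisible by $q$ is $(1+o(1))q$. This solves
asymptotically a problem going back to work of Friedland and of Alon
and Linial from 1989; the best previous bound was $e^3(q-1)$. More
generally, for large $q$ every $d$-regular digraph contains
$\lfloor d/(q+q^{0.9})\rfloor$ vertex disjoint cycles of this kind. In
contrast, for every composite $q$ we construct strongly connected
Eulerian digraphs of arbitrarily large minimum degree with no such
cycle. This answers a question of Diwan in the negative.
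\end{abstract}

\section{Introduction}

Degree conditions that force a cycle of length divisible by a given
integer $q$ are well understood for undirected graphs. Dean conjectured
that minimum degree $q$ suffices for every $q\ge3$, and Luo, Ma and
Zhao \cite{LMZ26} proved this for all $q\ge 6$. Directed graphs behave
differently, as Thomassen \cite{Th85} found digraphs with arbitrarily
large minimum outdegree and no even cycle. Large indegrees do not help
either, see also \cite{GSY98}. (All digraphs here are finite and
nonempty, with no loops or parallel edges; two opposite edges are
allowed. Paths and cycles are directed and simple.)

One way to exclude such examples is to require that the digraph be
{\em $d$-regular}, meaning that all indegrees and outdegrees equal $d$.
Friedland \cite{Fr89} proved that $d\ge7$ then forces an even cycle.
Alon and Linial \cite{AL89} treated all moduli, showing that
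$d=O(q\log q)$ forces a cycle of length divisible by $q$. This left the
problem of finding the right dependence of $d$ on $q$.

The logarithmic factor was removed only recently, by Sivashankar
\cite{Si26}. Comparing a permanent with a determinant, he proved that
$d\ge e^3(q-1)$ suffices, and that there are always
$\lfloor d/(25q)\rfloor$ vertex disjoint cycles of length divisible by
$q$. His results hold more generally for zero-sum cycles, when the edges
carry weights from a group of order $q$. For cycle lengths we obtain
the optimal constant in both statements.

\begin{thm}
\label{th1}
There is a $q_0$ such that for all integers $q\ge q_0$ and $d\ge 1$,
every $d$-regular digraph contains at least
$$
\left\lfloor \frac{d}{q+q^{0.9}}\right\rfloor
$$
vertex disjoint cycles of lengths divisible by $q$. In particular, such
a cycle exists whenever $d\ge q+q^{0.9}$.
\end{thm}

\noindent
{\bf Remark:} Arrange $q+1$ disjoint sets of size $q-1$ cyclically, and
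take all edges from each set to the next one. This digraph is
$(q-1)$-regular, and its cycles have lengths $j(q+1)$ with
$1\le j\le q-1$, none of which is divisible by $q$. Thus degree at least
$q$ is needed even for one cycle. The number of cycles is asymptotically
optimal as well, since the complete digraph on $d+1$ vertices has room
for at most $(d+1)/q$ disjoint cycles of length at least $q$.

\medskip

A second way to exclude the examples of \cite{Th85} is to require strong
connectivity. Proving a conjecture of Lov\'asz, Thomassen \cite{Th92}
showed that a strongly connected digraph with all indegrees and
outdegrees at least $3$ has a cycle of even total weight, for any
integer weights on its edges. Diwan \cite{Di24} asked whether this
extends to other moduli: is there a function $f(q)$ such that every
$Z_q$-weighted strongly connected digraph with all indegrees and
outdegrees at least $f(q)$ has a cycle of weight zero?

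A natural test case is that of connected {\em Eulerian} digraphs, in
which each vertex has equal indegree and outdegree, called its degree.
These are strongly connected. By \cite{Si26} they contain a cycle of
weight zero if their minimum degree $\delta$ and maximum degree $\Delta$
satisfy $\delta^3/\Delta^2\ge e^3(q-1)$. We show that the answer to
Diwan's question is negative, even for Eulerian digraphs with all
weights equal to $1$.

\begin{thm}
\label{th2}
For every composite $q$ and every $d\ge2$ there is a strongly connected
Eulerian digraph with minimum degree at least $d$, on $O(qd^2 64^d)$
vertices, that has no cycle of length divisible by $q$.
\end{thm}

Our starting point is the labeling argument of \cite{AL89}, in the form
used by Alon and Krivelevich \cite{AK21} to find zero-sum cycles in
complete digraphs. Give each vertex a random label in $Z_q$. If every
vertex has an outneighbor whose label is larger by $1$, then following
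such edges leads to a cycle of length divisible by $q$. When $d$ is
close to $q$, however, a vertex fails to have such an outneighbor with
probability about $1/e$. We therefore label only a sparse set of
vertices, and let each of them search for a suitable label along a
private path through the unlabeled ones. On average these searches use
about a $q/d$ fraction of the vertices, and the main task is to make
them disjoint when this fraction is just below $1$.

Section 2 contains the proof of Theorem \ref{th1}, and Section 3 that of
Theorem \ref{th2}. In Section 4 we discuss what remains open.

\section{Regular digraphs}

In this section $d$ is a sufficiently large real number, and all
implicit constants are absolute. A digraph is {\em nearly $d$-regular}
if all its indegrees and outdegrees differ from $d$ by at most
$d^{0.6}$. We write $(1\pm\rho)x$ for a number between $(1-\rho)x$ and
$(1+\rho)x$.

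We use four standard facts; see \cite{AS16,McD89} for the first three.
\begin{itemize}
\item {\em Chernoff's bound.} If $X$ is a sum of independent random
variables with values in $[0,b]$ and has mean $\mu$, then
$Pr[|X-\mu|\ge\gamma\mu]\le 2\exp(-\gamma^2\mu/(3b))$ for
$0<\gamma\le1$.
\item {\em McDiarmid's inequality.} If $X$ is a function of independent
random variables, and changing the $z$-th variable changes $X$ by at
most $b_z$, then $Pr[X\ge E[X]+t]\le\exp(-2t^2/\sum_z b_z^2)$ for $t>0$.
\item {\em The Local Lemma.} Consider finitely many bad events, each of
probability at most $\exp(-\Omega(d^{0.01}))$, defined in terms of
independent random variables. If each event involves at most $d^2$
variables and each variable is involved in at most $d^2$ events, then
with positive probability no bad event occurs.
\item {\em Hall's theorem.} If $r>0$ and a bipartite graph has all
degrees at least $r$ on one side and at most $r$ on the other, then it
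has a matching covering the first side.
\end{itemize}

The first lemma reduces the problem to finding a single cycle. Vertex
partitions of this type were used for packing cycles by Alon, McDiarmid
and Molloy \cite{AMM96}.

\begin{lemma}
\label{le1}
For every integer $t\ge1$, every nearly $td$-regular digraph contains
$t$ vertex disjoint nearly $d$-regular subdigraphs.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=1$ being trivial. For $t\ge2$ put
$x=td$, $t_1=\lfloor t/2\rfloor$, $t_2=\lceil t/2\rceil$ and
$\alpha_i=t_i/t\in[1/3,2/3]$. Place each vertex independently in one of
two parts, choosing part $i$ with probability $\alpha_i$. The expected
number of outneighbors of a vertex in part $i$ is within
$\alpha_ix^{0.6}$ of $\alpha_ix$, and a deviation of $x^{0.55}$ from
this expectation has probability $\exp(-\Omega(x^{0.1}))$. The same
holds for inneighbors. By the Local Lemma, with $x$ in place of $d$,
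some partition has no such deviation. Since
$\alpha^{0.6}-\alpha>0.1$ on $[1/3,2/3]$, we have
$\alpha_ix^{0.6}+x^{0.55}\le(\alpha_ix)^{0.6}$. Hence part $i$ induces a
nearly $t_id$-regular digraph, and the induction hypothesis applies to
both parts.
\end{proof}

In the next three lemmas $D=(V,E)$ is a nearly $d$-regular digraph, and
$q$ is an integer satisfying
\begin{equation}
\label{eq1}
q+q^{0.9}\le d\le 3q\,.
\end{equation}
We fix the parameters
$$
\varepsilon=d^{-0.11},\qquad \rho=d^{-0.3},\qquad m=d^{0.87},
$$
$$
k=\lceil d^{0.12}\rceil,\qquad T=\lceil d^{0.14}\rceil,\qquad
L=\lceil d^{0.25}\rceil\,.
$$
First we select the set $S$ of vertices to be labeled, and arrange the
other vertices in long paths.

\begin{lemma}
\label{le2}
There are disjoint sets $S,U\subset V$ and a partition of $V\setminus S$
into paths with at most $L$ vertices each, called tracks, such that:
\begin{enumerate}
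\item[(i)] every vertex has $(1\pm\rho)m$ outneighbors and $(1\pm\rho)m$
inneighbors in $S$;
\item[(ii)] every vertex has at least $(1-O(\varepsilon))d$ outneighbors
in $U$;
\item[(iii)] every vertex of $U$ is followed on its track by at least
$T$ further vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p_0=m/d$ and
$$
p_i=(1-p_0)\frac{L+i}{\sum_{j=1}^L(L+j)}\qquad(1\le i\le L)\,,
$$
so that $1/(3L)\le p_i\le 2/L$ for $i\ge1$. Partition $V$ into
$V_0,\ldots,V_L$ by placing each vertex independently in $V_i$ with
probability $p_i$. Call a vertex bad unless it has $(1\pm\rho)p_id$
outneighbors and $(1\pm\rho)p_id$ inneighbors in $V_i$ for every $i$.
Each of these numbers has expectation $(1\pm d^{-0.4})p_id$, and
$\rho^2p_id=\Omega(d^{0.15})$. Thus a vertex is bad with probability
$\exp(-\Omega(d^{0.15}))$, and by the Local Lemma we can fix a partition
with no bad vertex. Then $S=V_0$ satisfies (i).

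For $1\le i<L$ we have
$$
\frac{p_{i+1}}{p_i}\ge1+\frac1{2L}\ge\frac{1+\rho}{1-\rho}\,.
$$
Hence each vertex of $V_i$ has at least $(1+\rho)p_id$ outneighbors in
$V_{i+1}$, while each vertex of $V_{i+1}$ has at most this many
inneighbors in $V_i$. By Hall's theorem there is a matching directed
from $V_i$ to $V_{i+1}$ that covers $V_i$. Together these matchings
partition $V\setminus S$ into paths (possibly single vertices), each
running through consecutive parts and ending in $V_L$. Take these as the
tracks, and let $U=V_1\cup\dots\cup V_{L-T}$. Then (iii) holds, and
every vertex has at least $(1-\rho)(1-p_0-2T/L)d=(1-O(\varepsilon))d$
outneighbors in $U$.
\end{proof}

Fix $S$, $U$ and the tracks. For $u\in U$ let $u_1=u,u_2,\ldots,u_T$ be
the $T$ consecutive vertices of its track starting at $u$, and let $A_u$
be the set of inneighbors of $u$ in $S$. Given a labeling $c:S\to Z_q$
and a vertex $s\in A_u$, define $\tau(s,u)$ to be the least
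$i\in\{1,\ldots,T\}$ for which $u_i$ has an outneighbor $z\in S$ with
\begin{equation}
\label{eq2}
c(z)=c(s)+i+1\,,
\end{equation}
and put $\tau(s,u)=\infty$ if there is no such $i$. Note that $i+1$ is
the length of the walk $s,u_1,\ldots,u_i,z$.

For random labels, the tail of $\tau(s,u)$ turns out to be bounded by
that of an exponential distribution with rate
$$
\theta=\frac{(1-\rho)m-1}{q}=\Theta(d^{-0.13})\,.
$$
We will reserve paths whose lengths are roughly the quantiles of this
distribution. Set
$$
\ell_1=\ell_2=T,\qquad
\ell_j=\left\lceil\frac1\theta\ln\frac{k}{j-2}\right\rceil
\quad(3\le j\le k),\qquad
r=\left\lceil\frac{(1+\rho)m}{k}\right\rceil.
$$
Then $1\le\ell_j\le T$ for all $j$, $r=\Theta(d^{0.75})$, and
$|A_u|\le kr$ for all $u\in U$. Since $k!\ge(k/e)^k$, we have
$\sum_{i=1}^k\ln(k/i)\le k$, and therefore the sum
$M=\ell_1+\dots+\ell_k$ satisfies
\begin{equation}
\label{eq3}
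M\le 2T+k+\frac k\theta=(1+O(\varepsilon))\frac k\theta
=(1+O(\varepsilon))\frac qr\,.
\end{equation}
The next lemma is the key step.

\begin{lemma}
\label{le3}
There is a labeling $c:S\to Z_q$ such that for every $u\in U$ the set
$A_u$ can be partitioned into sets $A_{u,1},\ldots,A_{u,k}$ (possibly
empty), each of size at most $r$, with $\tau(s,u)\le\ell_j$ for all
$s\in A_{u,j}$.
\end{lemma}

\begin{proof}
Choose the labels independently and uniformly, and let $X_{u,j}$ be the
number of $s\in A_u$ with $\tau(s,u)>\ell_j$. It suffices to show that
with positive probability
\begin{equation}
\label{eq4}
X_{u,j}\le(j-1)r
\end{equation}
for all $u\in U$ and $1\le j\le k$. Indeed, we can then list $A_u$ in
nonincreasing order of $\tau(s,u)$, and take the first $r$ vertices as
$A_{u,1}$, the next $r$ as $A_{u,2}$, and so on.

Fix $u$ and $j$. For $z\in S$ let $a_z$ be the number of indices
$i\le\ell_j$ with $u_iz\in E$. Take $s\in A_u$ and condition on $c(s)$.
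As $\ell_j\le T<q$, the residues $c(s)+i+1$ for $1\le i\le\ell_j$ are
distinct. So for each $z\in S\setminus\{s\}$, the probability that
(\ref{eq2}) holds for some $i\le\ell_j$ with $u_iz\in E$ is exactly
$a_z/q$, and these events are independent. By Lemma \ref{le2}(i) we have
$\sum_{z\ne s}a_z\ge\ell_j((1-\rho)m-1)$, and thus
\begin{equation}
\label{eq5}
Pr[\tau(s,u)>\ell_j]\le\prod_{z\in S\setminus\{s\}}
\left(1-\frac{a_z}q\right)\le e^{-\theta\ell_j}\,.
\end{equation}
For $j\le2$ this shows that (\ref{eq4}) fails with probability at most
$2me^{-\theta T}=\exp(-\Omega(d^{0.01}))$.

Suppose now that $j\ge3$. Define
$$
G=\{c(z)-i-1:\ 1\le i\le\ell_j,\ z\in S,\ u_iz\in E\},\qquad
Y=|A_u|-|c(A_u)\cap G|\,.
$$
For $s\in A_u$ we have $\tau(s,u)\le\ell_j$ if and only if $c(s)\in G$.
Hence $X_{u,j}\le Y$, and $Y-X_{u,j}$ is at most the number of vertices
of $A_u$ that share their label with another vertex of $A_u$. By
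(\ref{eq5}) and the choice of $\ell_j$,
$$
E[Y]\le|A_u|\frac{j-2}k+\frac{|A_u|^2}q\le(j-2)r+\frac r2\,,
$$
where we used $|A_u|^2/q=O(d^{0.74})$.

Changing $c(z)$ removes at most $a_z$ elements from $G$ and adds at most
$a_z$. If $z\in A_u$, it also removes at most one element from $c(A_u)$
and adds at most one. Thus $Y$ changes by at most $b_z$, where
$b_z=a_z+1$ for $z\in A_u$ and $b_z=a_z$ otherwise. We have $b_z\le T+1$
and $\sum_zb_z\le2m(T+1)$, so $\sum_zb_z^2\le2m(T+1)^2$. McDiarmid's
inequality gives
$$
Pr[X_{u,j}>(j-1)r]\le Pr[Y\ge E[Y]+r/2]
\le\exp\left(-\frac{r^2}{4m(T+1)^2}\right)=\exp(-\Omega(d^{0.35}))\,.
$$

For each $u\in U$ consider the bad event that (\ref{eq4}) fails for some
$j$. It has probability $\exp(-\Omega(d^{0.01}))$, and involves only the
labels of neighbors of $u_1,\ldots,u_T$. Hence each event involves
$O(dT)$ labels, and each label is involved in $O(dT)$ events. The Local
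Lemma completes the proof.
\end{proof}

Fix such a labeling and such partitions. It remains to give each vertex
of $S$ a path of its own.

\begin{lemma}
\label{le4}
One can choose for every $s\in S$ a vertex $u\in U$ and an index $j$
with $s\in A_{u,j}$, so that the resulting paths
$Q_s=(u_1,\ldots,u_{\ell_j})$, $s\in S$, are vertex disjoint.
\end{lemma}

\begin{proof}
We cut the tracks according to a periodic pattern with random shifts.
Divide $Z_M$ into consecutive intervals of sizes $\ell_1,\ldots,\ell_k$,
and let $\beta_j$ be the first element of the $j$-th interval. For each
track $P$ choose $\phi_P\in Z_M$ independently and uniformly, and give
the $i$-th vertex of $P$ the {\em phase} $\phi_P+i\in Z_M$. Whenever
$u\in U$ has phase $\beta_j$, call the path $(u_1,\ldots,u_{\ell_j})$ a
{\em block}. The phases along this block run through the $j$-th
interval, so no other block starts inside it. Consequently the blocks
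are vertex disjoint.

Form a bipartite graph between $S$ and the blocks, by joining a block
whose first vertex $u$ has phase $\beta_j$ to all vertices of $A_{u,j}$.
Every block has degree at most $r$. Let $W_s$ be the degree of $s\in S$.
For each outneighbor $u\in U$ of $s$ there is exactly one $j$ with
$s\in A_{u,j}$, and $u$ has phase $\beta_j$ with probability $1/M$. By
Lemma \ref{le2}(ii) and (\ref{eq3}),
$$
E[W_s]\ge(1-O(\varepsilon))\frac dM\ge(1-O(\varepsilon))\frac dq\,r
\ge(1+2\varepsilon)r\,.
$$
The last inequality holds because (\ref{eq1}) gives
$d/q\ge1+d^{-0.1}$, while $\varepsilon=d^{-0.11}$.

The contributions of the different tracks to $W_s$ are independent and
lie in $[0,L]$. Since $r\le(1-\varepsilon)E[W_s]$, Chernoff's bound
yields
$$
Pr[W_s<r]\le2\exp\left(-\frac{\varepsilon^2r}{3L}\right)
=\exp(-\Omega(d^{0.28}))\,.
$$
Each $W_s$ involves $O(d)$ of the shifts $\phi_P$, and each shift is
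involved in $O(dL)$ of the degrees $W_s$. By the Local Lemma the shifts
can be chosen so that $W_s\ge r$ for all $s\in S$. Hall's theorem then
provides a matching covering $S$, and we let $Q_s$ be the block matched
to $s$.
\end{proof}

We are ready to deduce Theorem \ref{th1}. Let $q$ be large, consider a
$d$-regular digraph, and put $t=\lfloor d/(q+q^{0.9})\rfloor$. We may
assume that $t\ge1$, in which case $q+q^{0.9}\le d/t\le3q$. By Lemma
\ref{le1} the digraph contains $t$ disjoint nearly $(d/t)$-regular
subdigraphs. Renaming $d/t$ as $d$, it is therefore enough to find one
cycle of length divisible by $q$ in a nearly $d$-regular digraph, where
$d$ satisfies (\ref{eq1}).

Apply Lemmas \ref{le2}, \ref{le3} and \ref{le4}. Let $s\in S$ and write
$Q_s=(u_1,\ldots,u_{\ell_j})$. As $s\in A_{u,j}$, the index
$i=\tau(s,u)$ is at most $\ell_j$. By (\ref{eq2}) there is a vertex
$g(s)\in S$ such that
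$$
R_s=(s,u_1,\ldots,u_i,g(s))
$$
is a walk of length $c(g(s))-c(s)$ modulo $q$. The set $S$ is finite and
nonempty, so there are distinct $s_1,\ldots,s_h\in S$ with
$g(s_\nu)=s_{\nu+1}$ for all $\nu$, where $s_{h+1}=s_1$. The interiors
of the walks $R_{s_\nu}$ are pairwise disjoint paths avoiding $S$. Hence
these walks together form a cycle, and its length is congruent to
$$
\sum_{\nu=1}^h\bigl(c(s_{\nu+1})-c(s_\nu)\bigr)\equiv0\pmod q\,.
$$
This proves Theorem \ref{th1}. \hfill $\Box$

\section{Eulerian digraphs}

The construction for Theorem \ref{th2} starts from a digraph with large
outdegrees in which all cycles have the same weight. The following lemma
is a weighted variant of the examples of Thomassen \cite{Th85}.

\begin{lemma}
\label{le5}
For every $d\ge2$ there are a strongly connected digraph $H$ on fewer
than $4^d$ vertices, with all outdegrees equal to $d$, and a function
$\omega:V(H)\to\{0,1\}$, such that every cycle of $H$ contains exactly
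one vertex $x$ with $\omega(x)=1$.
\end{lemma}

\begin{proof}
For $x\in\{0,1\}^{2d-1}$ let $\omega(x)$ be its majority bit. Choose $d$
indices $i$ with $x_i=\omega(x)$, and for each of them add the edge from
$x$ to
$$
(x_1,\ldots,x_{i-1},1-x_i,0,\ldots,0)\,.
$$
All outdegrees are $d$. For a binary word $z$ let $B(z)$ be the set of
vertices with prefix $z$. An edge entering $B(z)$ from outside must end
at the vertex $z0\cdots0$.

Let $C$ be a cycle. Edges leaving a vertex with $\omega=0$ go up in the
lexicographic order, so $C$ contains a vertex $x$ with $\omega(x)=1$.
For any such $x$, let $i$ be the index of the edge of $C$ leaving $x$,
and put $z=(x_1,\ldots,x_{i-1})$. This edge goes from $x\in B(z)$ to
$z0\cdots0$. Hence $C$ never enters $B(z)$ from outside, and so it lies
inside $B(z)$. Since coordinate $i$ is not constant on $C$, the word $z$
is the longest common prefix of the vertices of $C$. Thus $C$ determines
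$z$, and then also $x$, as the predecessor of $z0\cdots0$ on $C$.

Finally, take $H$ to be a strong component that no edge leaves.
\end{proof}

We turn to the proof of Theorem \ref{th2}. The indegrees in $H$ may be
much larger than the outdegrees. We replace the edges leaving each
vertex by a long sequence of layers, along which the surplus is
gradually diverted to one additional vertex $h$.

Let $a$ be the least prime divisor of $q$, and let $b$ be the least
common multiple of $2$ and $a$. As $q$ is composite, $0<b<q$. Take $H$
and $\omega$ from Lemma \ref{le5}, and for $v\in V(H)$ put
$$
w_v=d\cdot d_H^-(v),\qquad n_v=2qd\,4^d+b\,\omega(v)\,,
$$
where $d_H^-(v)$ is the indegree of $v$. Then $d\le w_v<d\,4^d$, and
$n_v$ is even and divisible by $a$.

Define a digraph $F$ as follows. For each $v\in V(H)$ take $n_v$ layers
$X_0(v),\ldots,X_{n_v-1}(v)$, all of them disjoint, where
$X_0(v)=\{v\}$ and
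$$
|X_i(v)|=
\begin{cases}
d & \text{if $i>0$ is even,}\\
\max\{d,\ w_v-\lfloor i/(2q)\rfloor\} & \text{if $i$ is odd.}
\end{cases}
$$
In particular $|X_1(v)|=w_v$, and the last layer, whose index is odd,
has size $d$. Add all edges from $X_i(v)$ to $X_{i+1}(v)$ for
$0\le i<n_v-1$, and all edges from the last layer of $v$ to the $d$
outneighbors of $v$ in $H$. Let $Z$ be the union of the layers
$X_{2qt}(v)$ over all $v\in V(H)$ and $1\le t\le w_v-d$. The average
indegree of $H$ is $d\ge2$, so some $w_v$ exceeds $d$, and hence
$|Z|\ge d$. The degrees in $F$ are as follows.
\begin{itemize}
\item A vertex $v\in V(H)$ has indegree and outdegree $w_v$.
\item A vertex of a layer $X_1(v)$ has indegree $1$ and outdegree $d$.
\item A vertex of any other odd layer has indegree and outdegree $d$.
\item A vertex of $X_i(v)$, with $i>0$ even, has indegree $|X_{i-1}(v)|$
and outdegree $|X_{i+1}(v)|\ge d$. The indegree exceeds the outdegree by
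$1$ if the vertex lies in $Z$, and equals it otherwise.
\end{itemize}

Let $F'$ be a disjoint copy of $F$ with all edges reversed, and denote
the copies of $X_1(v)$ and $Z$ by $X_1'(v)$ and $Z'$. The digraph $D$
consists of $F$, $F'$, a new vertex $h$, and the following further
edges: all edges from $Z$ to $h$, all edges from $h$ to $Z'$, and for
every $v\in V(H)$ a $(d-1)$-regular bipartite graph directed from
$X_1'(v)$ to $X_1(v)$. Such a graph exists, since both sides have
$w_v\ge d$ vertices. By the list above, every vertex of $D$ has equal
indegree and outdegree, both at least $d$. The underlying graph of $D$
is connected, and therefore $D$ is strongly connected. There are
$O(qd\,16^d)$ layers, each of size less than $d\,4^d$, so $D$ has
$O(qd^264^d)$ vertices.

Let $C$ be a cycle of $D$, and suppose first that it avoids $h$. No edge
goes from $F$ to $F'$, so $C$ lies in one of them, and by symmetry we
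may assume that it lies in $F$. Then $C$ passes through vertices of $H$,
and after visiting such a vertex $v$ it reaches the next one, an
outneighbor of $v$ in $H$, in exactly $n_v$ steps. These vertices thus
form a cycle $C_0$ of $H$, and by Lemma \ref{le5} the length of $C$ is
$$
\sum_{v\in V(C_0)}n_v\equiv b\sum_{v\in V(C_0)}\omega(v)= b
\not\equiv0\pmod q\,.
$$

Suppose next that $C$ contains $h$. Label each vertex of $X_i(v)$ by $i$
modulo $a$. As $a$ divides every $n_v$, each edge of $F$ increases the
label by $1$. Hence every path in $F$ from a layer $X_1(v)$ to $Z$ has
length $-1$ modulo $a$, and so does every path in $F'$ from $Z'$ to a
layer $X_1'(v)$. The cycle $C$ consists of one path of each of these two
kinds, one edge from $F'$ to $F$, and the two edges at $h$. Its length
is therefore $1$ modulo $a$, and is not divisible by $q$. This proves
Theorem \ref{th2}. \hfill $\Box$

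\section{Concluding remarks}
\begin{itemize}
\item
The exponent $0.9$ in Theorem \ref{th1} was chosen for convenience, but
our method needs some error term and does not give the exact threshold.
Does every $q$-regular digraph contain a cycle of length divisible by
$q$, at least for large $q$? By the remark following Theorem \ref{th1}
this would be best possible.
\item
The proof of Theorem \ref{th1} does not cover arbitrary edge weights in
$Z_q$. In deriving (\ref{eq5}) we used the fact that edges from
different vertices $u_i$ to the same vertex $z$ test different values of
$c(z)$, and with general weights these values may coincide. For the
weighted problem, \cite{Si26} shows that degree $q$ is not enough and
that degree $e^3(q-1)$ is. It would be interesting to decide whether
$(1+o(1))q$ is the answer there as well.
\item
For fixed $q$, the number of vertices in Theorem \ref{th2} has to be
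exponential in $d$. Indeed, label the vertices of an $n$-vertex digraph
with minimum outdegree $d$ randomly by $Z_q$. If $n(1-1/q)^d<1$, then by
the union bound, as in \cite{AK21}, there is a labeling in which every
vertex has an outneighbor with the next label. A digraph of minimum
outdegree $d$ with no cycle of length divisible by $q$ thus has more
than $e^{d/q}$ vertices.
\item
The proof of Theorem \ref{th2} needs a proper divisor $a>1$ of $q$. The
answer to Diwan's question is positive for $q=2$ by \cite{Th92} and
negative for all composite $q$, and we do not know it for odd primes.
Also, our digraphs cease to be strongly connected when $h$ is deleted.
We do not know whether sufficiently large strong vertex connectivity
forces a cycle of length divisible by $q$ for every $q$.
\end{itemize}

\end{document}
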